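\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\JUMP}[1]{[\![#1]\!]}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\K}{\mathbf K}
\newcommand{\U}{\mathbf U}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weaksto}{\overset{*}{\rightharpoonup}}
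\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Brittle Delamination in Visco-Elastodynamics\\ with Unilateral Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two Kelvin--Voigt bodies with inertia, glued by an adhesive that debonds in a rate-independent way, and let the stiffness of the adhesive tend to infinity. Rossi and Thomas proved convergence to a brittle model for a flat convex interface, with a perimeter regularization and with interpenetration allowed. Their limit satisfies the energy balance at almost all times. We prove strong convergence under the Signorini non-penetration condition, with the energy balance at all times. The perimeter term may be dropped, and the interface may then be any Lipschitz interface. We determine the scalings for which the limit passage holds for all well-prepared data, and derive a stress criterion for the rescaled limit. A key step is that every weak solution of the dynamic Signorini problem for a Kelvin--Voigt material satisfies the energy equality, in any dimension and also along a growing crack. Such solutions need not be unique, even for smooth loads.
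\end{abstract}

\section{Introduction}

The variational theory of quasistatic crack growth that began with \cite{FM} is by now well developed. Much less is known when inertia is present. \textsc{Dal Maso} and \textsc{Larsen} \cite{DML} solved the wave equation outside an arbitrary, prescribed, growing crack, and proved uniqueness and the energy balance in the damped case. Their balance leaves no energy for the creation of new crack surface. This is known as the \emph{viscoelastic paradox}, see also \cite{CCS}.

In delamination models the crack is unknown, but confined to the interface $\Gamma$ between two bodies $\Omega_+$ and $\Omega_-$. Following \textsc{Fr\'emond} \cite{Fre}, a variable $z(t,x)\in[0,1]$ records the fraction of intact bonds. The \emph{brittle} model requires the jump $\JUMP u=u^+-u^-$ of the displacement to vanish wherever $z>0$. The \emph{adhesive} model only penalizes this jump, with a stiffness $k$. This paper concerns the limit $k\to\infty$.

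\subsection*{The adhesive contact system}

Let $\sigma(u)=\bbD e(\dot u)+\bbC e(u)$ be the Kelvin--Voigt stress and $\mathbf n$ the normal to $\Gamma$ pointing into $\Omega_+$. We normalize the constant mass density to $1$. Formally, the system is
\begin{subequations}\label{classical}
\begin{align}
&\ddot u-\operatorname{div}\sigma(u)=f&&\text{in }\Omega_+\cup\Omega_-,\\
&\JUMP{\sigma(u)}\mathbf n=0,\qquad \sigma(u)\mathbf n\in kz\JUMP u+\partial I_K(\JUMP u)&&\text{on }\Gamma,\\
&\partial I_{(-\infty,0]}(\dot z)+\partial I_{[0,1]}(z)+b_k\,\partial P(z)+\tfrac k2|\JUMP u|^2\ni a_k&&\text{on }\Gamma,
\end{align}
\end{subequations}
with Dirichlet and Neumann conditions on the rest of the boundary. Here $a_k>0$ is the toughness, $P$ is the perimeter of the bonded set, $b_k\ge0$, and $I_K$ is the indicator function of a convex cone $K=K(x)$. The choice $K=\R^d$ allows interpenetration. The physical choice
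\begin{equation}\label{signorini}
K(x)=\{\xi\in\R^d:\ \xi\cdot\mathbf n(x)\ge0\}
\end{equation}
gives the Signorini conditions. We use the semistable energetic solutions introduced by \textsc{Roub\'\i\v cek} \cite{Rou}.

\subsection*{The adhesive-to-brittle limit: earlier work, challenges and results}

The limit was studied for purely rate-independent systems in \cite{RSZ,RTP}, and with viscosity but without inertia in \cite{RT15,RT17b}. The result closest to ours is the main theorem of \textsc{Rossi} and \textsc{Thomas} \cite{RT}, which includes inertia. It assumes that $K=\R^d$, that $\Gamma$ is flat and convex, that $b_k>0$, and that $(a_k,b_k)$ is either constant or proportional to $1/k$. The limit has a weakly continuous velocity and satisfies the energy balance at almost all times. The case \eqref{signorini} is left open there.

With \eqref{signorini} and fixed $k$, weak solutions of adhesive systems were constructed by \textsc{Scala} and \textsc{Schimperna} \cite{SS}, who obtain an energy inequality, and by \textsc{Scala} \cite{Sca}. The energy \emph{equality} is a problem even without adhesive. \textsc{Petrov} and \textsc{Schatzman} proved it in one space dimension \cite{PS02}, and studied the half-space in \cite{PS09}. A proof in higher dimension appeared in \cite{Ste09}, but its author later reported a flaw for which no correction was known \cite{Ste11}. To our knowledge the question has remained open.

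We have to overcome three difficulties.
\begin{enumerate}
\item[(1)] \emph{The contact force cannot be paired with the velocity in the energy space.} However, the equation in the interior alone gives $\dot u$ half a time derivative in $L^2$, up to the boundary. Estimates of this type go back to \textsc{Jaru\v sek} \cite{Jar}, who used them for compactness. We observe that half a derivative is exactly what makes the tests with forward and backward difference quotients agree in the limit.
\item[(2)] \emph{If the crack grows, the forward quotient violates the brittle constraint.} We truncate its jump at the size of the jump of the backward quotient. The result respects both constraints, and no regularity of $\mathbf n$ is needed.
\item[(3)] \emph{For $b_k=0$ the support convergence used in \cite{RT15,RT} is not available.} We replace it by a local energy estimate, with a cut-off that depends on the history of the velocity at each point.
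\end{enumerate}
The first two ideas give the energy equality for all weak solutions, \textbf{Theorem \ref{thm:energy}}. Our main result, \textbf{Theorem \ref{thm:main}}, is the adhesive-to-brittle limit for an arbitrary cone $K$, with or without the perimeter term, with strong convergence and with the energy balance at all times. It also proves a stress criterion of the kind suggested on formal grounds in \cite[Sec.~2.3]{RT}. Proposition \ref{prop:sharp} shows that its conditions on the scaling are sharp. Proposition \ref{prop:nonunique} shows that the uniqueness statement of \cite{RT} does not extend to \eqref{signorini}.

\paragraph{Plan of the paper.}
Section \ref{s:2} contains the solution concepts and the results. In Section \ref{s:3} we prove the energy equality and treat the adhesive system. Section \ref{s:4} is the proof of Theorem \ref{thm:main}, and Section \ref{s:5} gives the counterexamples.

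\section{Setup, solution concepts, and main results}\label{s:2}

We write $|B|=\mathcal H^{d-1}(B)$ for $B\subset\Gamma$ and usually omit the measures in integrals. The letters $c,C$ denote positive constants.

\paragraph{Basic assumptions.}
The following hypotheses hold throughout.
\begin{itemize}
\item \textbf{Domain.} $\Omega_\pm\subset\R^d$, $d\ge2$, are disjoint bounded Lipschitz domains, and $\Omega=\Omega_+\cup\Omega_-$. The Borel sets $\Gamma\subset\partial\Omega_+\cap\partial\Omega_-$ and $\GD\subset\partial\Omega$ satisfy $|\Gamma|>0$, $\mathcal H^{d-1}(\GD\cap\partial\Omega_\pm)>0$ and $\dist(\GD,\Gamma)>0$.
\item \textbf{Material.} The tensors $\bbC,\bbD\in L^\infty(\Omega)$ have the usual symmetries and are uniformly positive definite on symmetric matrices.
\item \textbf{Contact law.} For $x\in\Gamma$ the set $K(x)\subset\R^d$ is a closed convex cone. The projection $\pi_{K(x)}\xi$ is measurable in $x$ for each $\xi$.
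\item \textbf{Coefficients.} $0<a_k\to a_\infty<\infty$ and $b_k\to b_\infty<\infty$. Either $b_k=0$ for all $k$, or $b_k>0$ for all $k$. In the second case only, we assume that $\Gamma$ is a Lipschitz domain in a hyperplane. It need not be convex.
\end{itemize}

\paragraph{Function spaces.}
Let $\V=\{v\in H^1(\Omega;\R^d):v=0\text{ on }\GD\}$, and let $\W=L^2(\Omega;\R^d)$ with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Set
\begin{align*}
&\Z=\{z\in L^\infty(\Gamma):0\le z\le1\},\qquad \K=\{v\in\V:\JUMP v\in K\text{ a.e.}\},\qquad \K_z=\{v\in\K:z\JUMP v=0\text{ a.e.}\},\\
&\U=\{u\in H^1(0,T;\V):\dot u\in C_{\rm weak}([0,T];\W)\},\qquad \Y=L^2(0,T;\V)\cap H^1(0,T;\W).
\end{align*}

\paragraph{Functionals.}
For $u\in\U$, a load $f\in L^2(0,T;\V^*)$ and $\psi\in\Y$, define
\begin{align*}
\cN_{u,f}(\psi)&=(\dot u(T),\psi(T))-(\dot u(0),\psi(0))+\int_0^T\Big(-(\dot u,\dot\psi)+\int_\Omega\sigma(u):e(\psi)-\langle f,\psi\rangle\Big),\\
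\cB_{u,f}(t)&=\tfrac12\|\dot u(t)\|^2+\tfrac12\int_\Omega\bbC e(u(t)):e(u(t))+\int_0^t\Big(\int_\Omega\bbD e(\dot u):e(\dot u)-\langle f,\dot u\rangle\Big).
\end{align*}
Thus $\cN_{u,f}$ is the force exerted by the interface, and $\cB_{u,f}$ is bulk energy plus viscous dissipation minus external work. We drop the indices when they are clear.

If $z=\chi_Z$, let $P(z)=P(Z)$ be the perimeter of $Z$ relative to $\Gamma$. Otherwise let $P(z)=\infty$. The surface energies are
\[
\cJ_k(u,z)=\int_\Gamma\tfrac k2z|\JUMP u|^2,\qquad \cS_k(z)=b_kP(z)-a_k\int_\Gamma z,\qquad \cF_k=\cJ_k+\cS_k .
\]
We use $\cS_k$ also for $k=\infty$. The perimeter term is absent whenever its coefficient is zero. Our $a_k$ is the sum $a_k^0+a_k^1$ of the stored and dissipated specific energies of \cite{RT}. Only this sum matters, because $z$ is nonincreasing in time.

\subsection{Semistable energetic solutions to the adhesive system}

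\begin{definition}\label{def:adh}
A \emph{semistable energetic solution of the adhesive system} with load $f$ consists of $u\in\U$, with values in $\K$, and a nonincreasing map $z:[0,T]\to\Z$, which satisfy
\begin{itemize}
\item[-] the momentum balance: for all $\psi\in\Y$ with $u(t)+\psi(t)\in\K$ for a.a.\ $t$,
\begin{equation}\label{mom-k}
\cN_{u,f}(\psi)+\int_0^T\!\!\int_\Gamma kz\JUMP u\cdot\JUMP\psi\ge0;
\end{equation}
\item[-] the semistability condition: for all $t\in[0,T]$ and all $\tilde z\in\Z$ with $\tilde z\le z(t)$,
\begin{equation}\label{semi-k}
\cF_k(u(t),z(t))\le\cF_k(u(t),\tilde z);
\end{equation}
\item[-] the energy-dissipation inequality: for all $t\in[0,T]$,
\begin{equation}\label{en-k}
\cB_{u,f}(t)+\cF_k(u(t),z(t))\le\cB_{u,f}(0)+\cF_k(u(0),z(0)).
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}[Existence and energy balance for fixed $k$]\label{thm:adh}
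Let $f\in L^2(0,T;\V^*)$, and let $(u_0,u_1,z_0)\in\K\times\W\times\Z$ with $(u_0,z_0)$ satisfying \eqref{semi-k}. Then there is a semistable energetic solution with $(u(0),\dot u(0),z(0))=(u_0,u_1,z_0)$.

Every semistable energetic solution has $\dot u\in C([0,T];\W)$ and satisfies \eqref{en-k} with equality for all $t$. If $b_k=0$, then moreover, for all $t$ and a.e.\ on $\Gamma$,
\begin{equation}\label{pointwise}
\tfrac k2z(t)|\JUMP{u(t)}|^2+a_k\big(z(0)-z(t)\big)=\tfrac k2z(0)|\JUMP{u(0)}|^2+\int_0^tkz\JUMP u\cdot\JUMP{\dot u}.
\end{equation}
\end{theorem}

\subsection{Semistable energetic solutions to the brittle system}

Let $z:[0,T]\to\Z$ be nonincreasing. We say that $u\in\U$ satisfies the \emph{brittle momentum balance} if
\begin{equation}\label{mom}
\begin{aligned}
&u(t)\in\K_{z(t)}\ \text{ for all }t,\quad\text{and}\\
&\cN_{u,f}(\psi)\ge0\ \text{ for all }\psi\in\Y\text{ with }u(t)+\psi(t)\in\K_{z(t)}\text{ for a.a.\ }t.
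\end{aligned}
\end{equation}
Since the sets $\K_{z(t)}$ are convex cones, the inequality is equivalent to
\begin{equation}\label{split}
\cN_{u,f}(u)\le0,\qquad \cN_{u,f}(\psi)\ge0\ \text{ for all }\psi\in\Y\text{ with }\psi(t)\in\K_{z(t)}\text{ for a.a.\ }t.
\end{equation}
Inequality \eqref{mom-k} splits in the same way.

\begin{definition}\label{def:brittle}
A pair $(u,z)$ as above is a \emph{semistable energetic solution of the brittle system} if it satisfies \eqref{mom} and, for all $t\in[0,T]$,
\begin{align}
&\cS_\infty(z(t))\le\cS_\infty(\tilde z)\quad\text{for all }\tilde z\in\Z\text{ with }\tilde z\le z(t),\label{semi}\\
&\cB_{u,f}(t)+\cS_\infty(z(t))\le\cB_{u,f}(0)+\cS_\infty(z(0)).\label{en}
\end{align}
\end{definition}

The next result uses only the momentum balance. In particular, it assumes no energy inequality.

\begin{theorem}[Energy equality]\label{thm:energy}
Let $z:[0,T]\to\Z$ be nonincreasing, let $f\in L^2(0,T;\V^*)$, and let $u\in\U$ satisfy \eqref{mom}. Then $\dot u\in C([0,T];\W)$ and $\cB_{u,f}(t)=\cB_{u,f}(0)$ for all $t\in[0,T]$.
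\end{theorem}

For $z\equiv0$ and the cone \eqref{signorini}, this is the energy equality for the dynamic Signorini problem. Remark \ref{rmk:obstacle} covers one body and a rigid obstacle.

\subsection{Main result: the limit $k\to\infty$}

We call loads $f_k$ and initial data $(u_0^k,u_1^k,z_0^k)$ \emph{well prepared} if
\begin{equation}\label{prepared}
\begin{gathered}
f_k\to f\text{ in }L^2(0,T;\V^*),\qquad (u_0^k,u_1^k,z_0^k)\to(u_0,u_1,z_0)\text{ in }\V\times\W\times L^1(\Gamma),\\
\cF_k(u_0^k,z_0^k)\to\cS_\infty(z_0).
\end{gathered}
\end{equation}

\begin{theorem}[Adhesive-to-brittle limit]\label{thm:main}
Let $(u_k,z_k)$ be semistable energetic solutions of the adhesive systems with well-prepared data. Assume one of the following conditions:
\begin{itemize}
\item[\rm(I)] $b_k>0$ and $\sup_ka_k/b_k<\infty$;
\item[\rm(II)] $\sup_kka_k<\infty$;
\item[\rm(III)] $b_k=0$, $a_\infty>0$, and $z_0^k=0$ a.e.\ on $\{z_0=0\}$ (for instance, $z_0^k=z_0$).
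\end{itemize}
Then there are a subsequence and a pair $(u,z)$ with the following properties.
\begin{enumerate}
\item \textbf{Brittle solution.} $(u,z)$ is a semistable energetic solution of the brittle system with load $f$ and initial data $(u_0,u_1,z_0)$.
\item \textbf{Energy balances.} $\dot u\in C([0,T];\W)$, and for every $t\in[0,T]$
\[
\cB_{u,f}(t)=\cB_{u,f}(0),\qquad \cS_\infty(z(t))=\cS_\infty(z_0).
\]
In particular, $z(t)=z_0$ in case {\rm(III)}.
\item \textbf{Strong convergence.} $u_k\to u$ in $H^1(0,T;\V)\cap C^1([0,T];\W)$. Uniformly in $t$,
\[
\cJ_k(u_k(t),z_k(t))\to0,\qquad \cS_k(z_k(t))\to\cS_\infty(z(t)).
\]
For every $t$ we have $z_k(t)\weaksto z(t)$ in $L^\infty(\Gamma)$, with strong $L^1$ convergence in cases {\rm(I)} and {\rm(III)}.
\item \textbf{Stress criterion.} In case {\rm(II)}, $kz_k\JUMP{u_k}\weaksto p$ in $L^\infty(0,T;L^2(\Gamma;\R^d))$. The traction $p$ vanishes on $\{z=0\}$, and
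\begin{equation}\label{traction}
\cN_{u,f}(\psi)+\int_0^T\!\!\int_\Gamma p\cdot\JUMP\psi\ge0\quad\text{for all }\psi\in\Y\text{ with values in }\K.
\end{equation}
Suppose that $a_k=\alpha/k$ and $b_k=\beta/k$. If $\beta=0$, then $|p|\le\sqrt{2\alpha}\,z$ a.e. If $\beta>0$, then $z(t)=\chi_{Z(t)}$ and, for a.a.\ $t$,
\begin{equation}\label{criterion}
\tfrac12\int_{Z(t)\setminus\widetilde Z}|p(t)|^2+\beta P(Z(t))\le\beta P(\widetilde Z)+\alpha|Z(t)\setminus\widetilde Z|\quad\text{for all }\widetilde Z\subset Z(t).
\end{equation}
\item \textbf{Uniqueness for given $z$.} If every $K(x)$ is a linear subspace, then $u$ is the only solution of \eqref{mom} with these initial data.
\end{enumerate}
\end{theorem}

\subsubsection*{Discussion of the result}

\textbf{Comparison with \cite{RT}.} Both scalings of \cite{RT} belong to case (I). In that case $\supp z(t)$ and $\{z(t)>0\}$ agree up to a null set (Lemma \ref{lem:density}), so our brittle constraint is theirs. For $K=\R^d$, \eqref{mom} is the time-integrated form of their momentum balance, and \eqref{traction} says that $p=\sigma(u)\mathbf n$. Cases (II) and (III) contain the same two scalings without the perimeter term.

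\smallskip\noindent
\textbf{Crack growth.} In case (III) the limit crack does not move, whatever the load and however rough the initial crack. So the viscoelastic paradox is inherited from the adhesive approximation. In the scaling $1/k$, by contrast, the crack has to grow whenever the stress criterion would otherwise fail.

\smallskip\noindent
\textbf{Sharpness.} Our counterexamples are set in the \emph{model configuration}
\begin{equation}\label{box}
\begin{gathered}
\Omega_\pm=\{0<\pm x_1<1\}\times(0,1)^{d-1},\qquad \Gamma=\{0\}\times(0,1)^{d-1},\qquad \GD=\{\pm1\}\times(0,1)^{d-1},\\
\bbC=\bbD=\mathrm{Id},\qquad K=\{\xi:\xi_1\ge0\}.
\end{gathered}
\end{equation}

\begin{proposition}[The other scalings fail]\label{prop:sharp}
Assume \eqref{box}, $ka_k\to\infty$ and $b_k/a_k\to0$.
\begin{enumerate}
\item There are adhesive solutions with well-prepared data such that $u_k\to u$ in $H^1(0,T;\V)$ and $z_k(t)\to z(t)$ in $L^1(\Gamma)$ for all $t$, but $(u,z)$ violates \eqref{mom}.
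\item If moreover $b_k=0$ and $a_\infty=0$, one can take $z_0^k\equiv1$ and $f_k=f$.
\end{enumerate}
The same holds with $K=\R^d$.
\end{proposition}

Hence a brittle limit exists along a subsequence, for all configurations and all well-prepared data, \emph{if and only if}
\[
\liminf_{k\to\infty}\ \min\{ka_k,\ a_k/b_k\}<\infty\qquad(\text{with }a_k/0=\infty).
\]
For $b_k=0$ and $z_0^k$ independent of $k$, it exists if and only if $a_\infty>0$ or $\liminf_kka_k<\infty$. Item 5 of the theorem is sharp as well.

\begin{proposition}[Non-uniqueness]\label{prop:nonunique}
Assume \eqref{box} and let $T$ be small. There is a volume force, smooth on $[0,T]\times\overline{\Omega}_\pm$, for which \eqref{mom} with $z\equiv0$ has two different solutions with zero initial data. Together with $z\equiv0$, both solve the brittle system and every adhesive system.
\end{proposition}

We do not treat the undamped case $\bbD=0$. Nor do we decide whether (III) extends to positive $b_k\to0$.

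\section{Energy equality, and existence for adhesive contact ($k$ fixed)}\label{s:3}

We use the following case of the extension theorem of \textsc{Rychkov} \cite{Ryc}. For a bounded Lipschitz domain $G$ there is a single linear extension operator which is bounded from $H^s(G)$ to $H^s(\R^d)$ for $s=-1,0,1$. Here $H^{-1}(G)=H^1_0(G)^*$ is the space of restrictions of elements of $H^{-1}(\R^d)$. Let $E_\pm$ be such operators for $\Omega_\pm$.

Fix $\zeta\in C_c^\infty(\R^d)$ equal to $1$ near $\overline\Gamma$ and to $0$ near $\GD$. Define
\[
Jv=E_+v^+-E_-v^-,\qquad Lg=\zeta g\ \text{ on }\Omega_+,\qquad Lg=0\ \text{ on }\Omega_-.
\]
The operators $J:\V\to H^1(\R^d;\R^d)$ and $L:H^1(\R^d;\R^d)\to\V$ are bounded, also with respect to the $L^2$ norms. They satisfy $Jv|_\Gamma=\JUMP v$ and $\JUMP{Lg}=g|_\Gamma$.

\subsection{Time regularity of the velocity}

Both momentum balances imply the interior equation
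\begin{equation}\label{interior}
\ddot u=\operatorname{div}\sigma(u)+f\quad\text{in }L^2(0,T;H^{-1}(\Omega;\R^d)).
\end{equation}

\begin{lemma}\label{lem:half}
If $u\in\U$ satisfies \eqref{interior}, then $y=\dot u$ belongs to $C([0,T];\W)$ and
\begin{equation}\label{half}
\int_0^{T-h}\|y(t+h)-y(t)\|^2\dd t=o(h)\quad\text{as }h\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
The function $w=E_\pm y^\pm$ lies in $L^2(0,T;H^1(\R^d))\cap H^1(0,T;H^{-1}(\R^d))$, hence in $C([0,T];L^2(\R^d))$. On $\R^d$ we have $\|g\|_{L^2}^2\le\|g\|_{H^{-1}}\|g\|_{H^1}$. Therefore
\[
\int_0^{T-h}\|w(t+h)-w(t)\|_{L^2}^2\dd t\le h\,\|\dot w\|_{L^2(0,T;H^{-1})}\,\|w(\cdot+h)-w\|_{L^2(0,T-h;H^1)}.
\]
The last factor tends to zero by continuity of translations.
\end{proof}

For $h\ne0$ of either sign we write $y^h(t)=\frac1h\int_t^{t+h}y(s)\dd s$.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $y\in L^2(0,T;\W)$ satisfy \eqref{half}. Let $\vartheta,\dot\vartheta\in L^\infty((0,T)\times\Omega)$, with $\vartheta=0$ for $t$ near $0$ and $T$. Then, for both signs of $h$,
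\[
\lim_{h\to0}\int_0^T\big(y,\partial_t(\vartheta y^h)\big)=\tfrac12\int_0^T\!\!\int_\Omega\dot\vartheta|y|^2 .
\]
\end{lemma}

\begin{proof}
Clearly $\iint\dot\vartheta\,y\cdot y^h\to\iint\dot\vartheta|y|^2$. Moreover,
\[
y(t)\cdot\partial_ty^h(t)=\frac{|y(t+h)|^2-|y(t)|^2}{2h}-\frac{|y(t+h)-y(t)|^2}{2h}.
\]
Multiply by $\vartheta$ and integrate. The last term vanishes in the limit by \eqref{half}. In the first term we move the difference quotient onto $\vartheta$ and obtain $-\frac12\iint\dot\vartheta|y|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:energy}}

Let $v=\dot u$. By Lemma \ref{lem:half}, $v$ and $\cB$ are continuous. Fix $\phi\in C_c^\infty(0,T)$ with $0\le\phi\le1$. It suffices to prove $\int_0^T\dot\phi\,\cB=0$. Since $\phi v^{\pm h}\to\phi v$ in $L^2(0,T;\V)$, Lemma \ref{lem:chain} gives
\begin{equation}\label{two-sided}
\lim_{h\downarrow0}\cN(\phi v^{\pm h})=-\tfrac12\int_0^T\dot\phi\|v\|^2+\int_0^T\phi\Big(\int_\Omega\sigma(u):e(v)-\langle f,v\rangle\Big)=-\int_0^T\dot\phi\,\cB.
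\end{equation}

\noindent\textbf{Backward quotients.} The convex sets $\K_{z(t)}$ increase with $t$. Hence
\[
u(t)-h\phi(t)v^{-h}(t)=(1-\phi(t))u(t)+\phi(t)u(t-h)\in\K_{z(t)}.
\]
So $\cN(\phi v^{-h})\le0$, and the limit in \eqref{two-sided} is nonpositive.

\smallskip\noindent\textbf{Forward quotients.} For $\xi,\xi'\in\R^d$, let $\Phi(\xi,\xi')$ be the projection of $\xi$ onto the closed ball with centre $0$ and radius $|\xi'|$. This map is Lipschitz, and
\[
\Phi(\xi,\xi')\in[0,1]\,\xi,\qquad \Phi(\xi,0)=0,\qquad |\xi-\Phi(\xi,\xi')|\le|\xi-\xi'|.
\]
Put
\[
r_h=Jv^h-\Phi(Jv^h,Jv^{-h}),\qquad \psi_h=v^h-Lr_h .
\]
Then $\JUMP{\psi_h}=\Phi(\JUMP{v^h},\JUMP{v^{-h}})$. The jump of $u(t)+h\phi(t)\psi_h(t)$ therefore lies on the segment between $\JUMP{u(t)}$ and $\JUMP{u(t+h)}$, hence in $K$. It vanishes on $\{z(t)>0\}$, because $\JUMP{u(t)}=\JUMP{v^{-h}(t)}=0$ there. Thus $\cN(\phi\psi_h)\ge0$.

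It remains to show that $\cN(\phi Lr_h)\to0$, for then the limit in \eqref{two-sided} is also nonnegative. Let $I\subset(0,T)$ be a compact interval containing $\supp\phi$. By \eqref{half},
\[
\|v^{\pm h}-v\|_{L^2(I;\W)}=o(h^{1/2}),\qquad \|\partial_tv^{\pm h}\|_{L^2(I;\W)}=o(h^{-1/2}).
\]
The properties of $\Phi$ and $J$ then give
\[
\|r_h\|_{L^2(I;L^2)}=o(h^{1/2}),\qquad \|\partial_tr_h\|_{L^2(I;L^2)}=o(h^{-1/2}),\qquad \|r_h\|_{L^2(I;H^1)}\le C.
\]
In particular $\phi Lr_h\weakto0$ in $L^2(0,T;\V)$, which disposes of the stress and load terms. The inertial term is
\[
\int_I\big(v,\partial_t(\phi Lr_h)\big)=\int_I\big(v-v^h,\partial_t(\phi Lr_h)\big)-\int_I(\partial_tv^h,\phi Lr_h).
\]
Both integrals on the right are $o(h^{1/2})\,o(h^{-1/2})$, and so tend to zero.\qed

\begin{remark}\label{rmk:obstacle}
If the admissible set does not depend on time, $\Phi$ is not needed. The proof then uses only that this set is convex and invariant under addition of $H^1_0$ functions. It therefore also applies to one body in frictionless contact with a rigid obstacle, with any initial gap.
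\end{remark}

\subsection{Compactness and closedness of semistability}

\begin{lemma}\label{lem:compact}
Let $u_j\in\U$ satisfy \eqref{interior} with loads $f_j\to f$ in $L^2(0,T;\V^*)$. Write $\cB_j,\cN_j$ for the associated functionals. Assume that $(u_j(0),\dot u_j(0))$ converges in $\V\times\W$ and that $\sup_{j,t}\cB_j(t)<\infty$. Then there are a subsequence and $u\in\U$ satisfying \eqref{interior} such that, whenever $t_j\to t$ and $\psi\in\Y$,
\begin{align*}
&u_j\weakto u\text{ in }H^1(0,T;\V),\qquad \dot u_j\to\dot u\text{ in }L^2(0,T;\W),\qquad \JUMP{u_j}\to\JUMP u\text{ in }C([0,T];L^2(\Gamma)),\\
&u_j(t_j)\weakto u(t)\text{ in }\V,\qquad \dot u_j(t_j)\weakto\dot u(t)\text{ in }\W,\\
&\cB(t)\le\liminf_j\cB_j(t_j),\qquad \cN_j(\psi)\to\cN(\psi),\qquad \cN(u)\le\liminf_j\cN_j(u_j).
\end{align*}
\end{lemma}

\begin{proof}
The inequalities of Korn and Young bound $u_j$ in $H^1(0,T;\V)$ and $\dot u_j$ in $L^\infty(0,T;\W)$. By \eqref{interior}, $\ddot u_j$ is bounded in $L^2(0,T;H^{-1})$. The Aubin--Lions and Arzel\`a--Ascoli theorems make $(\dot u_j)$ precompact in $L^2(0,T;\W)\cap C([0,T];H^{-1})$. Since the trace operator is compact, this proves the first two lines.

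The third line follows by weak continuity and weak lower semicontinuity. For its last claim, write the viscous term of $\cN_j(u_j)$ as $\frac12\int_\Omega\bbD e(u_j):e(u_j)\big|_{t=0}^{t=T}$ and use the strong convergence of $u_j(0)$.
\end{proof}

For $g\in L^1(\Gamma)$ and $b\ge0$, call $z\in\Z$ \emph{$(g,b)$-stable} if it minimizes $\int_\Gamma g\tilde z+bP(\tilde z)$ among all $\tilde z\in\Z$ with $\tilde z\le z$. This property persists if $g$ is decreased. Condition \eqref{semi-k} is $(\frac k2|\JUMP{u(t)}|^2-a_k,b_k)$-stability, and \eqref{semi} is $(-a_\infty,b_\infty)$-stability.

\begin{lemma}\label{lem:stable}
A function $z\in\Z$ is $(g,0)$-stable if and only if $zg^+=0$ a.e. For $b>0$, it is $(g,b)$-stable if and only if $z=\chi_Z$ and
\begin{equation}\label{union}
\int_{Z\setminus B}g+bP(Z\cup B)\le bP(B)\quad\text{for all }B\subset\Gamma\text{ of finite perimeter}.
\end{equation}
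Let $z_j$ be $(g_j,b_j)$-stable, with $g_j\to g$ in $L^1$, $b_j\to b$ and $z_j\weaksto z$. If $b>0$, or if all $b_j$ vanish, then $z$ is $(g,b)$-stable.
\end{lemma}

\begin{proof}
The first claim is clear. Let $b>0$. A stable $z$ has finite perimeter, by comparison with $0$. Comparison with $Z\cap B$ and the inequality $P(Z\cap B)+P(Z\cup B)\le P(Z)+P(B)$ give \eqref{union}. For the converse take $B\subset Z$.

The condition $\int_\Gamma z_jg_j^+=0$ passes to the limit. If $b>0$, then $B=\emptyset$ bounds $P(z_j)$, so $z_j\to z$ in $L^1$. Hence \eqref{union} passes to the limit by lower semicontinuity of $P$.
\end{proof}

We also use Helly's theorem in the following form. Any sequence of nonincreasing maps $[0,T]\to\Z$ has a subsequence that converges weakly$^*$ at every time to a nonincreasing map.

\subsection{Proof of Theorem \ref{thm:adh}}

\textbf{Existence.} Let $j\in\mathbb N$ and $t_i=iT/j$. We construct $(u^j,z^j)$ step by step from the initial data. On $[t_i,t_{i+1})$ we keep $z^j=z^j(t_i)$ and solve
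\[
\langle\ddot u,v\rangle+\int_\Omega\sigma(u):e(v)+\int_\Gamma\Big(kz^j\JUMP u+j\big(\JUMP u-\pi_K\JUMP u\big)\Big)\cdot\JUMP v=\langle f,v\rangle\quad\text{for all }v\in\V.
\]
This is the linear Kelvin--Voigt system with a globally Lipschitz perturbation $\V\to\V^*$. By the contraction principle it has a solution of class $H^1(\V)\cap H^2(\V^*)$. Then we let $z^j(t_{i+1})$ minimize $\cF_k(u^j(t_{i+1}),\cdot)$ among $\tilde z\le z^j(t_i)$. A minimizer exists by the direct method and satisfies \eqref{semi-k} at $t_{i+1}$.

The updates of $z^j$ do not increase $\cF_k$. Testing with $\dot u^j$ therefore gives
\begin{equation}\label{discrete}
\cB_j(t)+\cF_k(u^j(t),z^j(t))+\tfrac j2\int_\Gamma\dist^2(\JUMP{u^j(t)},K)\le\cB_j(0)+\cF_k(u_0,z_0).
\end{equation}
Since $\cF_k\ge-a_k|\Gamma|$, Lemma \ref{lem:compact} and Helly's theorem provide a limit $(u,z)$. From \eqref{discrete} we get $u(t)\in\K$ and \eqref{en-k}. Lemma \ref{lem:stable}, applied at the last node $t_i\le t$, gives \eqref{semi-k}.

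For every $\xi\in\R^d$ we have $(\xi-\pi_K\xi)\cdot\xi\ge0$, and $(\xi-\pi_K\xi)\cdot\xi'\le0$ for $\xi'\in K$. Hence, for $\psi\in\Y$ with values in $\K$,
\[
\cN_j(u^j)+\int_0^T\!\!\int_\Gamma kz^j|\JUMP{u^j}|^2\le0\le\cN_j(\psi)+\int_0^T\!\!\int_\Gamma kz^j\JUMP{u^j}\cdot\JUMP\psi.
\]
Both inequalities pass to the limit by Lemma \ref{lem:compact}. Together they give \eqref{mom-k}.

\smallskip\noindent
\textbf{Energy balance.} Let $(u,z)$ be any solution. Inequality \eqref{mom-k} is \eqref{mom} for the constant cone $\K_0=\K$, with the adhesive force included in the load. Theorem \ref{thm:energy} shows that $\dot u$ is continuous and that
\begin{equation}\label{work}
\cB(0)-\cB(t)=\int_0^t\!\!\int_\Gamma kz\JUMP u\cdot\JUMP{\dot u}.
\end{equation}
We now use the standard Riemann sum argument, cf.\ \cite{Rou,RT}. For a partition $(t_i)$ of $[0,t]$, semistability gives
\[
\cF_k(u(t_{i-1}),z(t_{i-1}))\le\cF_k(u(t_{i-1}),z(t_i))=\cF_k(u(t_i),z(t_i))-\int_{t_{i-1}}^{t_i}\!\int_\Gamma kz(t_i)\JUMP u\cdot\JUMP{\dot u}.
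\]
The monotone map $z$ is continuous into $L^1(\Gamma)$ outside a countable set. Summing and refining the partition, we find
\begin{equation}\label{riemann}
\int_0^t\!\!\int_\Gamma kz\JUMP u\cdot\JUMP{\dot u}\le\cF_k(u(t),z(t))-\cF_k(u(0),z(0)).
\end{equation}
In view of \eqref{work}, both \eqref{en-k} and \eqref{riemann} are equalities.

If $b_k=0$, semistability is a pointwise condition. Then \eqref{riemann} holds with $\Gamma$ replaced by any measurable subset. Equality on $\Gamma$ forces equality on every subset, which is \eqref{pointwise}.\qed

\section{Passage from adhesive to brittle: Proof of Theorem \ref{thm:main}}\label{s:4}

We first extract a limit and prove its semistability. Section \ref{ss:fine} prepares case (I), and Section \ref{ss:paradox} prepares case (III). In Section \ref{ss:mom} we pass to the limit in the momentum balance. The remaining claims are proved in Section \ref{ss:rest}. We write $\cB_k,\cN_k$ for the functionals of $(u_k,f_k)$, and $\cJ_k(t)=\cJ_k(u_k(t),z_k(t))$.

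Semistability with $\tilde z=0$ gives
\begin{equation}\label{basic}
\cJ_k(t)+b_kP(z_k(t))\le a_k|\Gamma|.
\end{equation}
By \eqref{en-k}, $\cB_k$ is uniformly bounded above. Lemma \ref{lem:compact} and Helly's theorem give a subsequence and a limit $(u,z)$ with the required initial data. In case (I), \eqref{basic} bounds $P(z_k(t))$, so $z_k(t)\to z(t)=\chi_{Z(t)}$ in $L^1(\Gamma)$.

By \eqref{basic} we also have $\int_\Gamma z(t)|\JUMP{u(t)}|^2=\lim_k\frac2k\cJ_k(t)=0$. Hence $u(t)\in\K_{z(t)}$ for all $t$. Each $z_k(t)$ is $(-a_k,b_k)$-stable, so \eqref{semi} follows from Lemma \ref{lem:stable} if $b_\infty>0$. It is trivial if $b_\infty=0$. Finally, $\liminf_k\cS_k(z_0^k)\ge\cS_\infty(z_0)$, so \eqref{prepared} implies
\begin{equation}\label{initial}
\cJ_k(0)\to0,\qquad \cS_k(z_0^k)\to\cS_\infty(z_0).
\end{equation}

\subsection{Case (I): fine properties of semistable sets and recovery test functions}\label{ss:fine}

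The next two lemmas follow \cite{RT15,RT}. We give short proofs, which show that $\Gamma$ need not be convex and that the constraint $K$ is preserved. Supports are understood in the measure-theoretic sense, and $B_r(x)$ is a ball in $\R^d$.

\begin{lemma}[Density estimate and support convergence]\label{lem:density}
Assume {\rm(I)}, fix $s\in[0,T]$, and let $F=\supp z(s)$. There are $c,r_0>0$ such that
\begin{equation}\label{density}
|Z(s)\cap B_r(x)|\ge cr^{d-1}\quad\text{for }x\in F,\ 0<r\le r_0.
\end{equation}
In particular $|F\setminus Z(s)|=0$. For each $\rho>0$ we have $\supp z_k(s)\subset F+B_\rho(0)$ for all large $k$.
\end{lemma}

\begin{proof}
Let $n=d-1$, $\Lambda=\sup_ka_k/b_k$, $z_k(s)=\chi_{Z_k}$ and $x\in\supp z_k(s)$. Put $m(r)=|Z_k\cap B_r(x)|>0$. Stability gives $P(Z_k)\le P(Z_k\setminus B_r(x))+\Lambda m(r)$. For a.a.\ $r$,
\[
P(Z_k\cap B_r(x))+P(Z_k\setminus B_r(x))\le P(Z_k)+2m'(r).
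\]
For small $r$, the relative isoperimetric inequality in the Lipschitz domain $\Gamma$ \cite{AFP} now yields
\[
c\,m^{1-1/n}\le P(Z_k\cap B_r(x))\le2m'+\Lambda m.
\]
Since $m\le Cr^n$, the last term can be absorbed for $r\le r_0(\Gamma,\Lambda)$. Thus $(m^{1/n})'\ge c$, which is \eqref{density} for $Z_k$, uniformly in $k$.

By $L^1$ convergence, $Z(s)$ satisfies the same estimate at every cluster point of a sequence $x_k\in\supp z_k(s)$. All such cluster points therefore lie in $F$, which proves the inclusion. Conversely, $L^1$ convergence shows that each $x\in F$ is such a cluster point. This proves \eqref{density}. Lebesgue's density theorem then gives $|F\setminus Z(s)|=0$.
\end{proof}

\begin{lemma}[Recovery test functions]\label{lem:recovery}
Assume {\rm(I)} and let $v\in\K_{z(s)}$. There are $v_\rho\in\K$, with $v_\rho\to v$ in $\V$ as $\rho\to0$, such that for each small $\rho$ we have $z_k(s)\JUMP{v_\rho}=0$ for all large $k$.
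\end{lemma}

\begin{proof}
If $F=\emptyset$, take $v_\rho=v$. Otherwise set
\[
g=Jv,\qquad \xi_\rho=\min\{1,(2-\dist(\cdot,F)/\rho)^+\},\qquad v_\rho=v-L(\xi_\rho g).
\]
Then $\JUMP{v_\rho}=(1-\xi_\rho)\JUMP v$ lies in $K$ and vanishes on $F+B_\rho(0)$. By Lemma \ref{lem:density}, only the convergence remains to be shown.

The trace of $g$ vanishes on $Z(s)$. By \eqref{density} and the scaled trace and Poincar\'e inequalities,
\[
\int_{B_{3\rho}(x)}|g|^2\le C\rho^2\int_{B_{3\rho}(x)}|\nabla g|^2\quad\text{for }x\in F,\ 3\rho\le r_0.
\]
Summing over a maximal $\rho$-separated subset of $F$ gives $\|\xi_\rho g\|_{H^1}\le C\|g\|_{H^1(F+B_{3\rho}(0))}$. This tends to zero, because $F$ is a closed Lebesgue null set in $\R^d$.
\end{proof}

\subsection{Case (III): the crack does not grow}\label{ss:paradox}

At this stage we do not know any momentum balance for the limit, so Theorem \ref{thm:energy} cannot be applied to it. We estimate the work done on the adhesive directly.

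\begin{proposition}\label{prop:paradox}
If $b_k=0$ and $a_\infty>0$, then $z(t)=z_0$ and $z_k(t)\to z_0$ in $L^1(\Gamma)$ for all $t$.
\end{proposition}

\begin{proof}
By monotonicity it suffices to prove $\int_\Gamma(z_0-z(T))=0$. Fix $\eps\in(0,1)$, a small $h>0$, and $\kappa>0$ with $T/\kappa\in\mathbb N$. We shall let $k\to\infty$, $\kappa\to0$, $h\to0$ and $\eps\to0$, in this order. The constants $C$ depend on none of these parameters. The layer $U_h=\{\dist(\cdot,\Gamma)<h^{1/2}\}$ stays away from $\GD$ and has volume at most $Ch^{1/2}$.

\smallskip\noindent\textbf{Step 1: a reference velocity without jump.}
Let $v_{k,\pm}=E_\pm\dot u_k^\pm$ and $v_\pm=E_\pm\dot u^\pm$, extended by zero outside $(0,T)$. Define
\[
\bar v(t)=\frac1h\int_{t-h}^tv_-(s)\dd s,\qquad D_h(x)=\|(v_--\bar v)(\cdot,x)\|_{L^2(0,T)}.
\]
Then $\bar v\in H^1(0,T;H^1(\R^d))$, $\bar v(0)=0$, and $\bar v\to v_-$ in $L^2(0,T;H^1)$ as $h\to0$. Lemma \ref{lem:half} applies to $u$ and gives $\int_0^T\|v_-(t)-v_-(t-r)\|_{L^2}^2\dd t\le Cr$. Hence $\|v_--\bar v\|_{L^2(0,T;L^2)}\le Ch^{1/2}$. Using also the trace inequality $\|g\|^2_{L^2(\Gamma)}\le C\|g\|_{L^2}\|g\|_{H^1}$, we obtain
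\begin{equation}\label{vbar}
\|\partial_t\bar v\|_{L^2(0,T;L^2)}\le Ch^{-1/2},\qquad \|D_h\|_{L^2(\Gamma)}=o(h^{1/4}).
\end{equation}
The same trace inequality and Lemma \ref{lem:compact} show that
\begin{equation}\label{Rk}
R_k(x):=\sum_\pm\|(v_{k,\pm}-v_\pm)(\cdot,x)\|_{L^2(0,T)}\to0\quad\text{in }L^2(\Gamma).
\end{equation}

\noindent\textbf{Step 2: the cut-off.}
On $(0,T)\times\R^d$ let $Y_k=(v_{k,+}-\bar v,\,v_{k,-}-\bar v)$, and put
\[
M_k(t,x)=\|Y_k(\cdot,x)\|_{L^2(0,\min\{t,T\})},\qquad H_k(x)=\|\nabla Y_k(\cdot,x)\|_{L^2(0,T)}.
\]
We have $\|H_k\|_{L^2(\R^d)}\le C$. Smooth approximation of $Y_k$ shows that $M_k(t)\in H^1(\R^d)$ with $|\nabla M_k(t)|\le H_k$. It also shows that the trace of $M_k(t)$ on $\Gamma$ is given by the same formula, applied to the trace of $Y_k$.

Let $\delta=\eps h^{1/4}$ and $\eta(m)=\min\{1,\eps\log^+(\delta/m)\}$. The function $\eta$ is Lipschitz and nonincreasing. It equals $1$ on $[0,\delta e^{-1/\eps}]$ and $0$ on $[\delta,\infty)$. Define
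\[
\theta_k(t,x)=\big(1-h^{-1/2}\dist(x,\Gamma)\big)^+\ \frac1\kappa\int_t^{t+\kappa}\eta(M_k(s,x))\dd s.
\]
Since $M_k$ is nondecreasing in time, $0\le\theta_k\le1$ and $-1/\kappa\le\dot\theta_k\le0$. For the same reason, $\theta_k$ and $\nabla\theta_k$ vanish outside the set $\{x\in U_h,\ M_k(t,x)\le\delta\}$, and on this set
\begin{equation}\label{grad-theta}
|\nabla\theta_k|\le h^{-1/2}+\frac{\eps H_k}{\max\{M_k,\delta e^{-1/\eps}\}}.
\end{equation}
Now $|Y_k|^2=\partial_t(M_k^2)$. For a.a.\ $x$ a change of variables therefore gives
\begin{equation}\label{substitution}
\int_{\{M_k\le\delta\}}|Y_k|^2\dd t\le\delta^2,\qquad \int_{\{M_k\le\delta\}}\frac{\eps^2|Y_k|^2\dd t}{\max\{M_k^2,\delta^2e^{-2/\eps}\}}\le\eps^2\Big(1+\frac2\eps\Big)\le3\eps.
\end{equation}
The function $y_k=\dot u_k-\bar v$ on $\Omega$ satisfies $|y_k|\le|Y_k|$ and $\JUMP{y_k}=\JUMP{\dot u_k}$. Integrating \eqref{substitution} over $U_h$, we find
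\begin{equation}\label{small}
\int_0^T\!\!\int_\Omega|\theta_ky_k|^2\le C\eps^2h,\qquad \int_0^T\!\!\int_\Omega|y_k|^2|\nabla\theta_k|^2\le C\eps,\qquad \|\theta_ky_k\|_{L^2(0,T;\V)}\le C.
\end{equation}

\noindent\textbf{Step 3: the localized work is small.}
We claim that
\begin{equation}\label{upper}
\limsup_{k\to\infty}I_k\le C\eps^{1/2}+\omega(h),\qquad\text{where }I_k=\int_0^T\!\!\int_\Gamma\theta_k\,kz_k\JUMP{u_k}\cdot\JUMP{\dot u_k}.
\end{equation}
Here $\omega(h)\to0$ as $h\to0$, and $\omega$ does not depend on $\eps$ or $\kappa$.

Let $\phi\in C_c^\infty(0,T)$ with $0\le\phi\le1$, and set $\psi_\tau=\phi\theta_ky_k^{-\tau}$ for small $\tau>0$. For fixed $x$, the set $\{t:M_k(t,x)\le\delta\}$ is an initial interval, and $y_k^{-\tau}$ averages over the past. So the first bound in \eqref{substitution} also holds for $\phi y_k^{-\tau}$. By \eqref{grad-theta}, $\psi_\tau$ is bounded in $L^2(0,T;\V)$ uniformly in $\tau$. Hence $\psi_\tau\in\Y$, and $\psi_\tau\weakto\phi\theta_ky_k$ in $L^2(0,T;\V)$ as $\tau\to0$.

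The jump of $u_k-\tau\psi_\tau$ is $(1-\phi\theta_k)\JUMP{u_k(t)}+\phi\theta_k\JUMP{u_k(t-\tau)}\in K$. We may therefore test \eqref{mom-k} with $-\tau\psi_\tau$. In the inertial term we write $\dot u_k=y_k+\bar v$. Since $y_k$ satisfies \eqref{half}, Lemma \ref{lem:chain} gives
\[
\lim_{\tau\to0}\ -\int_0^T(\dot u_k,\dot\psi_\tau)=-\tfrac12\int_0^T\!\!\int_\Omega\partial_t(\phi\theta_k)|y_k|^2+\int_0^T(\partial_t\bar v,\phi\theta_ky_k).
\]
Now let $\phi\uparrow1$ through the usual cut-offs. Using $\dot\theta_k\le0$, $y_k\in C([0,T];\W)$ and $y_k(0)=u_1^k$, we arrive at
\[
I_k\le\tfrac12\int_{\Omega\cap U_h}|u_1^k|^2-\int_0^T(\partial_t\bar v,\theta_ky_k)+\int_0^T\langle f_k,\theta_ky_k\rangle-\int_0^T\!\!\int_\Omega\sigma(u_k):\nabla(\theta_ky_k).
\]
The first term contributes to $\omega(h)$, since $u_1^k\to u_1$ in $\W$. The second is at most $C\eps$, by \eqref{vbar} and \eqref{small}. For the third, write $\langle f,v\rangle=\int_\Omega(F_0\cdot v+F_1:\nabla v)$ with $F_0,F_1\in L^2((0,T)\times\Omega)$. Its upper limit is at most $C\|(F_0,F_1)\|_{L^2((0,T)\times(\Omega\cap U_h))}$, which again contributes to $\omega(h)$.

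In the last term we expand
\[
\sigma(u_k):\nabla(\theta_ky_k)=\theta_k\sigma(u_k):e(\dot u_k)-\theta_k\sigma(u_k):\nabla\bar v+\sigma(u_k):(y_k\otimes\nabla\theta_k).
\]
The viscous part of the first summand is nonnegative. We integrate its elastic part by parts in time and use $\dot\theta_k\le0$. Since $\sigma(u_k)$ is bounded in $L^2$, \eqref{small} gives
\[
-\int_0^T\!\!\int_\Omega\sigma(u_k):\nabla(\theta_ky_k)\le C\|e(u_0^k)\|^2_{L^2(\Omega\cap U_h)}+C\|\nabla v_-\|_{L^2((0,T)\times U_h)}+C\eps^{1/2}.
\]
As $u_0^k\to u_0$ in $\V$, this proves \eqref{upper}.

\smallskip\noindent\textbf{Step 4: the localized work controls the debonded area.}
For $x\in\Gamma$, let $s(x)$ be the first time $t\in\{\kappa,2\kappa,\dots,T\}$ with $z(t,x)=0$. If there is none, let $s(x)=T$. In both cases $z(s(x),x)=z(T,x)$. Since $s$ takes finitely many values,
\begin{equation}\label{qk}
q_k(x):=a_k\big(z_0^k(x)-z_k(s(x),x)\big)\ \weaksto\ a_\infty(z_0-z(T))\quad\text{in }L^\infty(\Gamma).
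\end{equation}
Let $W_k(t,x)$ be the right-hand side of \eqref{pointwise} for $(u_k,z_k)$. It is absolutely continuous in $t$. By \eqref{pointwise}, $W_k\ge0$, and $W_k(t,x)\ge q_k(x)\ge0$ for $t\ge s(x)$. Integration by parts gives
\begin{equation}\label{lower}
I_k=\int_\Gamma\Big(\theta_kW_k\Big|_{t=0}^{t=T}-\int_0^T\dot\theta_kW_k\Big)\ge\int_\Gamma\theta_k(s(x),x)\,q_k(x)-\cJ_k(0).
\end{equation}
By the brittle constraint, $\JUMP{\dot u}(t,x)=0$ for a.a.\ $(t,x)$ with $t<s(x)-\kappa$. Put
\[
G_\kappa(x)=\|(v_+-v_-)(\cdot,x)\|_{L^2(s(x)-\kappa,\,s(x)+\kappa)}.
\]
Then $G_\kappa\to0$ a.e.\ on $\Gamma$ as $\kappa\to0$, and $M_k(s(x)+\kappa,x)\le2D_h+G_\kappa+R_k$ on $\Gamma$. Hence $\theta_k(s(x),x)\ge\eta(2D_h+G_\kappa+R_k)$.

Insert this in \eqref{lower} and let $k\to\infty$, using \eqref{initial}, \eqref{Rk}, \eqref{upper} and \eqref{qk}. Then let $\kappa\to0$. The result is
\[
a_\infty\int_\Gamma\eta(2D_h)\,(z_0-z(T))\le C\eps^{1/2}+\omega(h).
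\]
By \eqref{vbar}, $D_h/\delta\to0$ in $L^2(\Gamma)$ as $h\to0$, so $\eta(2D_h)\to1$ in measure. Therefore $a_\infty\int_\Gamma(z_0-z(T))\le C\eps^{1/2}$, and $\eps$ was arbitrary.
\end{proof}

\subsection{Limit passage in the momentum balance}\label{ss:mom}

We verify \eqref{split}. Testing \eqref{mom-k} with $-u_k$ gives $\cN_k(u_k)\le0$. Hence $\cN(u)\le0$ by Lemma \ref{lem:compact}. For the second inequality we start from
\begin{equation}\label{positive}
\cN_k(\psi)+\int_0^T\!\!\int_\Gamma p_k\cdot\JUMP\psi\ge0,\qquad p_k:=kz_k\JUMP{u_k},
\end{equation}
which holds for every $\psi\in\Y$ with values in $\K$.

\smallskip\noindent\textbf{Ad (I).}
Let $v\in\K_{z(s)}$ and $0\le\phi\in C_c^\infty(s,T)$, and take $v_\rho$ from Lemma \ref{lem:recovery}. Since $z_k(t)\le z_k(s)$ on $\supp\phi$, \eqref{positive} gives $\cN_k(\phi v_\rho)\ge0$ for large $k$. Letting $k\to\infty$ and then $\rho\to0$, we get $\cN(\phi v)\ge0$.

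Next let $\psi$ be as in \eqref{split}, with compact support in $(0,T)$. Choose mollifiers $0\le\phi_j\in C_c^\infty(0,1/j)$. Then $\phi_j*\psi\to\psi$ in $\Y$, and for large $j$
\[
\cN(\phi_j*\psi)=\int_0^T\cN\big(\phi_j(\cdot-s)\psi(s)\big)\dd s\ge0.
\]
For a general $\psi$, multiply by cut-offs $\phi\uparrow1$ in time. Then $\cN(\phi\psi)\to\cN(\psi)$, because $t\mapsto(\dot u(t),\psi(t))$ is continuous.

\smallskip\noindent\textbf{Ad (II).}
By \eqref{basic}, $\int_\Gamma|p_k(t)|^2\le2k\cJ_k(t)\le C$. So $p_k\weaksto p$ along a subsequence, and \eqref{positive} gives \eqref{traction}. By the Cauchy--Schwarz inequality,
\[
\iint_{\{z=0\}}|p_k|\le\Big(\int_0^T2k\cJ_k\Big)^{1/2}\Big(\iint_{\{z=0\}}z_k\Big)^{1/2}\to0.
\]
Thus $p=0$ on $\{z=0\}$. For $\psi$ as in \eqref{split} this gives $p\cdot\JUMP\psi=0$, and so $\cN(\psi)\ge0$.

\smallskip\noindent\textbf{Ad (III).}
Let $\psi$ be as in \eqref{split}. By Proposition \ref{prop:paradox}, $\JUMP\psi=0$ on $\{z_0>0\}$. On $\{z_0=0\}$ we have $z_k(t)\le z_0^k=0$. The integral in \eqref{positive} therefore vanishes, and $\cN(\psi)=\lim_k\cN_k(\psi)\ge0$.

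\smallskip
This proves \eqref{mom} in all three cases.

\subsection{Energy balances, strong convergence, stress criterion and uniqueness}\label{ss:rest}

\textbf{Ad 1--3.} By Theorem \ref{thm:energy}, $\dot u$ is continuous and $\cB$ is constant. Let $t_k\to t$. Theorem \ref{thm:adh} and \eqref{initial} give
\[
\cB_k(t_k)+\cJ_k(t_k)+\big[\cS_k(z_k(t_k))-\cS_k(z_0^k)\big]=\cB_k(0)+\cJ_k(0)\to\cB(0)=\cB(t).
\]
The bracket is nonnegative, because $z_0^k$ is $(-a_k,b_k)$-stable. Also $\cJ_k\ge0$ and $\liminf_k\cB_k(t_k)\ge\cB(t)$. Hence
\[
\cB_k(t_k)\to\cB(t),\qquad \cJ_k(t_k)\to0,\qquad \cS_k(z_k(t_k))\to\cS_\infty(z_0).
\]
The work term in $\cB_k(t_k)$ converges, and the three quadratic terms are lower semicontinuous. So each of them converges. The kinetic term gives $\dot u_k(t_k)\to\dot u(t)$ in $\W$. The viscous term, at $t_k=T$, gives $\dot u_k\to\dot u$ in $L^2(0,T;\V)$. Since the sequence $t_k$ was arbitrary, $\dot u_k$, $\cJ_k$ and $\cS_k(z_k)$ converge uniformly in time.

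Lower semicontinuity now gives $\cS_\infty(z(t))\le\cS_\infty(z_0)$. The reverse inequality is \eqref{semi} at time $0$. In particular \eqref{en} holds with equality. This proves Items 1--3.

\smallskip\noindent\textbf{Ad 4.} The first claims were proved in Section \ref{ss:mom}. If $\beta=0$, Lemma \ref{lem:stable} gives $|p_k|\le\sqrt{2\alpha}\,z_k$. This convex constraint passes to the weak limit.

If $\beta>0$, we are also in case (I). Multiplying \eqref{union} by $k$, we get
\[
\tfrac12\int_{\Gamma\setminus B}|p_k(t)|^2+\beta P(Z_k(t)\cup B)\le\beta P(B)+\alpha|Z_k(t)\setminus B|.
\]
Fix $B$, integrate over an arbitrary time interval, and use lower semicontinuity and Fatou's lemma. The same inequality follows for $(p(t),Z(t))$ and a.a.\ $t$.

The sets of finite perimeter are separable for the metric $|B\triangle B'|+|P(B)-P(B')|$, since they form a subset of $L^1(\Gamma)\times\R$. The inequality is closed under convergence of $B$ in this metric. So the exceptional set of times can be chosen independently of $B$. Taking $B=\widetilde Z\subset Z(t)$ gives \eqref{criterion}.

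\smallskip\noindent\textbf{Ad 5.} In this case \eqref{mom} is linear. The difference $w$ of two solutions satisfies it with zero load and zero initial data. By Theorem \ref{thm:energy}, $\cB_{w,0}\equiv0$, so $w=0$.\qed

\section{Counterexamples: Proof of Propositions \ref{prop:sharp} and \ref{prop:nonunique}}\label{s:5}

Assume \eqref{box}. Let $w$ be a finite-energy solution of the problem on $(0,T)\times(0,1)$
\begin{equation}\label{rod}
\ddot w-(\dot w+w)_{xx}=F,\qquad w(t,1)=0,\qquad -(\dot w+w)_x(t,0)=N(t).
\end{equation}
Set $u=\pm w(t,|x_1|)e_1$ and $f=\pm F(t,|x_1|)e_1$ on $\Omega_\pm$. The stress is a multiple of $e_1\otimes e_1$, so the lateral boundary is traction free. Hence
\begin{equation}\label{lift}
\JUMP u=2w(t,0)e_1,\qquad \cN_{u,f}(\psi)=\int_0^T\!\!\int_\Gamma N\,\JUMP\psi\cdot e_1 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $F=1$. For $\delta\ge0$, let $u^\delta$ be the time-independent displacement given by $w=\frac12x(1-x)+\delta(1-x)$. It has $\JUMP{u^\delta}=2\delta e_1$ and $N=\delta-\frac12$.

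In both examples $u_k=u^{\delta_k}$ with $\delta_k\to0$, and $z(t)=0$ for $t>0$. The limit $u^0$ has $N=-\frac12$, so it transmits tension across a fully broken interface. This violates \eqref{split}. It suffices to define the solutions for large $k$.

\smallskip\noindent\textbf{Ad 2.} Put
\[
\delta_k=\sqrt{\frac{a_k}{2k}},\qquad z_k(0)=1,\qquad z_k(t)=\frac{1/2-\delta_k}{2k\delta_k}\quad\text{for }t>0.
\]
Since $ka_k\to\infty$, we have $z_k(t)\to0$ for $t>0$. By \eqref{lift}, the left-hand side of \eqref{mom-k} vanishes for every $\psi$. Moreover $\frac k2|\JUMP{u_k}|^2=a_k$, so $\cF_k(u_k,\cdot)\equiv0$. This gives \eqref{semi-k} and \eqref{en-k}. It also gives \eqref{prepared}, because $\cS_\infty\equiv0$.

\smallskip\noindent\textbf{Ad 1.} For $n\in\mathbb N$ and $\eps\in(0,1)$ consider the union of stripes
\[
Z_{n,\eps}=\{x\in\Gamma:\dist(nx_2-\tfrac12,\mathbb Z)<\eps/2\}.
\]
Let $\xi(x_2)\in[-1,1]$ be continuous and piecewise affine, vanish at $0$ and $1$, and rise linearly from $-1$ to $1$ across each stripe. Then $P(B)\ge\int_B\xi'$ for all $B$, with equality for $B=Z_{n,\eps}$. Hence
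\begin{equation}\label{calibration}
P(Z_{n,\eps})-P(\widetilde Z)\le\tfrac{2n}\eps|Z_{n,\eps}\setminus\widetilde Z|\quad\text{for all }\widetilde Z\subset Z_{n,\eps}.
\end{equation}

For fixed $\eps$ we have $\eps^{-1}\chi_{Z_{n,\eps}}\weakto1$ in $L^2(\Gamma)$ as $n\to\infty$. By compactness of the trace, the functional $\ell_{n,\eps}(v)=\int_\Gamma(\eps^{-1}\chi_{Z_{n,\eps}}-1)\JUMP v\cdot e_1$ then tends to zero in $\V^*$. Since $ka_k\to\infty$ and $b_k/a_k\to0$, a diagonal argument gives $\eps_k\to0$ and $n_k\to\infty$, so slowly that
\[
\ell_{n_k,\eps_k}\to0\text{ in }\V^*,\qquad k\eps_k\to\infty,\qquad 4k\eps_k^2a_k\ge1,\qquad 4n_kb_k\le\eps_ka_k.
\]
Let $z_k=\chi_{Z_{n_k,\eps_k}}$ at all times, let $\delta_k=1/(4k\eps_k)$, and set
\[
\langle f_k,v\rangle=\langle f,v\rangle+\tfrac12\ell_{n_k,\eps_k}(v)+\delta_k\int_\Gamma\JUMP v\cdot e_1 .
\]
Then $f_k\to f$, and the left-hand side of \eqref{mom-k} vanishes for every $\psi$. We have $\frac k2|\JUMP{u_k}|^2=1/(8k\eps_k^2)\le a_k/2$, so \eqref{calibration} gives \eqref{semi-k}. Inequality \eqref{en-k} is trivial, since nothing depends on time. Finally $z_k\to0$ in $L^1(\Gamma)$ and $-a_k\eps_k\le\cF_k(u_k,z_k)\le0$, which gives \eqref{prepared}.\qed

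\subsection{Proof of Proposition \ref{prop:nonunique}}

We use impacts that accumulate at the initial time. This mechanism is known for point masses \cite{Sch,Bal} and for scalar complementarity problems, see the work of \textsc{Mandelbaum} and \textsc{Stewart} on such problems and the monograph \cite{SteBook}. The reduction of the rod to a convolution is as in \cite{PS02}.

By \eqref{lift} and \eqref{split}, it suffices to find two solutions of \eqref{rod}, with the same smooth $F$ and zero initial data, such that
\begin{equation}\label{compl}
w(t,0)\ge0,\qquad N(t)\ge0,\qquad N(t)\,w(t,0)=0.
\end{equation}
Indeed, $z\equiv0$ is always semistable, and the energy balance follows from Theorem \ref{thm:energy}.

\smallskip\noindent\textbf{Step 1: the response kernel.}
For $F=0$, zero initial data and given $N$, the Laplace transform gives $w(\cdot,0)=G*N$, where
\[
\widehat G(s)=\frac{\tanh\big(s/\sqrt{1+s}\big)}{s\sqrt{1+s}}=s^{-3/2}+O(|s|^{-5/2})\quad\text{for }\operatorname{Re}s\ge1.
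\]
The remainder is the transform of a $C^1$ function vanishing for $t\le0$. Thus $G(t)=2\sqrt{t/\pi}+O(t)$. We take $T$ so small that $\sqrt t\le G(t)\le2\sqrt t$ on $[0,T]$.

\smallskip\noindent\textbf{Step 2: alternating impulses.}
Fix $0\le\varphi\in C_c^\infty(-1,1)$ with integral $1$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $j\ge j_0$, with $j_0$ large, put
\[
t_j=2^{-j},\quad l_j=2^{-6j},\quad m_j=2^{-j^2},\qquad \varphi_j(t)=\frac{m_j}{l_j}\varphi\Big(\frac{t-t_j}{l_j}\Big),\qquad \chi_j(t)=\chi\Big(\frac{t-t_j}{l_j}\Big).
\]
The $\chi_j$ have disjoint supports in $(0,T)$. Let $N_0$ and $X_0$ be the sums of the $\varphi_j$ and of the $\chi_j$ over even $j$. Let $N_1$ and $X_1$ be the sums over odd $j$. Since $m_jl_j^{-n}\to0$ for each $n$, the functions $N_0,N_1$ are smooth on $\R$. Set $g=G*(N_0-N_1)$.

On $\supp\chi_j$ we have $G*\varphi_i=0$ for $i<j$, and
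\[
G*\varphi_{j+1}\ge\tfrac12m_{j+1}\sqrt{t_j},\qquad G*\varphi_j\le Cm_j\sqrt{l_j},\qquad \sum_{i\ge j+2}G*\varphi_i\le Cm_{j+2}\sqrt{t_j}.
\]
Here $m_j\sqrt{l_j}=2^{1-j/2}m_{j+1}\sqrt{t_j}$. So for large $j_0$ the term with index $j+1$ dominates, and $(-1)^jg<0$ on $\supp\chi_j$.

\smallskip\noindent\textbf{Step 3: two solutions.}
Define
\[
g_0=X_1g+(1-X_0-X_1)\,G*N_0,\qquad g_1=-X_0g+(1-X_0-X_1)\,G*N_1 .
\]
Then $g_i\ge0$, $g_iN_i=0$ and $g_0-g_1=g$ on $[0,T]$. The functions $G*N_i$ are smooth and vanish to infinite order at $t=0$, while each derivative of $X_i$ grows at most like a power of $1/t$. Hence $g_0,g_1$ are smooth and vanish to infinite order at $t=0$.

Let $q$ solve $\dot q+q=-N_1$ with $q(0)=0$, and put
\[
w_1=g_1(t)(1-x^2)+q(t)\,x(1-x),\qquad F=\ddot w_1-(\dot w_1+w_1)_{xx}.
\]
Then $F$ is smooth, and $w_1$ solves \eqref{rod} with $N=N_1$ and $w_1(\cdot,0)=g_1$. Let $w_0$ be the sum of $w_1$ and the solution from Step 1 with boundary force $N_0-N_1$. It solves \eqref{rod} with the same $F$, with $N=N_0$ and with $w_0(\cdot,0)=g_1+g=g_0$.

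Both functions have zero initial data and satisfy \eqref{compl}. They differ on every interval $(0,t)$, because $g(t_j)\ne0$ for all $j\ge j_0$.\qed

\end{document}
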